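\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\Af}{\mathbb A_f}
\newcommand{\hZ}{\widehat{\mathbb Z}}\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm M_2}\newcommand{\tG}{\widetilde G}
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}
\newcommand{\cN}{\mathcal N}\newcommand{\sT}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}
\newtheorem*{ThS}{Theorem (Serre, \cite{Se2})}
\newtheorem*{ThD}{Theorem (David, \cite{Da1})}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{Cor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
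\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\title[Homotheties in the adelic Galois image]{A bound in terms of the degree
for the homotheties in the adelic Galois image of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. We prove
that the homotheties lying in the adelic Galois image of $E$ form a subgroup of
$\hZ^\times$ whose index is bounded in terms of $d$ alone. If $E$ has no complex
multiplication and $p$ exceeds a bound depending only on $d$, then, up to sign,
the corresponding $p$-adic index divides $d$, and it equals $1$ when $p$ is
unramified in $K$. The proofs are unconditional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article bounds, using only the degree of the base field, the index of the
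group of homotheties induced by Galois on the torsion points of an elliptic
curve.

Let $K\subset\Qb$ be a number field of degree $d$, with absolute Galois group
$G_K$, and let $E$ be an elliptic curve over $K$. A basis of the adelic Tate
module of $E$ gives a representation $\varphi\colon G_K\to\GL_2(\hZ)$, whose
determinant is the cyclotomic character $\chi$. We write $G$ for its image, and
$G_{p^\infty}$ and $G_p$ for the images of $G$ in $\GL_2(\Z_p)$ and
$\GL_2(\F_p)$. A homothety is identified with its ratio.

\begin{ThS}
If $E$ has no complex multiplication over $\Qb$, then $G$ is open in $\GL_2(\hZ)$.
\end{ThS}

Together with the theory of complex multiplication, this shows that
$\hZ^\times\cap G$ has finite index in $\hZ^\times$, a property whose study goes
back to Lang \cite{La} (see \cite{GM} for a survey). The bound so obtained
depends on $E$. For one prime at a time, bounds independent of $E$ were studied
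by Eckstein \cite{Ec} and then by David.

\begin{ThD}
Let $K\neq\Q$ have class number $h_K$, and let $p$ be unramified in $K$.
\begin{itemize}
\item If $E[p]$ is irreducible and $p\geq17$, then $G_p$ contains the squares of
the homotheties, and all homotheties if $p\equiv1\bmod4$.
\item If $E[p]$ is reducible and $p>(1+3^{6dh_K})^2$, then the index of
$\F_p^\times\cap G_p$ in $\F_p^\times$ divides $8$ or $12$.
\end{itemize}
\end{ThD}

For $K$ Galois over $\Q$ and $p$ large in terms of $K$, David later showed that
this index divides $12$ \cite{Da2}. Lombardo and Tronto \cite{LT} bounded the
$p$-adic index for every $p$ when $K=\Q$. Among results depending only on $d$,
there are Merel's bound for torsion \cite{Me} and the bounds of Banwait and
Derickx \cite{BD} for isogenies of certain signatures.

Turcas \cite{Tu} recently proved that the Bombieri--Lang conjecture implies a
bound in terms of $d$ for the index of $G$ itself, for curves without complex
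multiplication. As reported in \cite[\S1.4]{Tu}, proofs of that conjecture and of
Serre's uniformity were announced by Alp\"oge on 7 December 2026, in an archive
which gives the statements and omits the proofs. Those statements would imply the
two theorems below. We use none of them.

\begin{ThA}
There is a constant $c(d)$ such that, for every number field $K$ of degree $d$
and every elliptic curve $E$ over $K$,
\[ [\hZ^\times:\hZ^\times\cap G]\leq c(d). \]
\end{ThA}

Bounds at each prime separately cannot give this, nor can a bound for the
exponent of the quotient: the squares already have infinite index in
$\hZ^\times$. At a single large prime we can be more precise.

\begin{ThB}
There is a constant $C(d)$ with the following property. Suppose that $E$ has no
complex multiplication and that $p>C(d)$.
\begin{enumerate}
\item The index of $\Z_p^\times\cap\pm G_{p^\infty}$ in $\Z_p^\times$ divides $d$.
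\item If $p$ is unramified in $K$, then $\pm G_{p^\infty}$ contains $\Z_p^\times$.
The group $G_{p^\infty}$ itself then contains $\Z_p^\times$, except possibly when
$d$ is even, $p\equiv3\bmod4$ and $E[p]$ is reducible. For a given $E$, this
exception concerns at most $d$ primes.
\end{enumerate}
\end{ThB}

Thus David's conclusion in the irreducible case also holds in the reducible
case, holds $p$-adically, and does not involve the class number. Part (1) is
optimal for every odd $d$. We do not remove the exception in (2); doing so
amounts to excluding the isogenies concerned (Remark \ref{rem:sharp}). We do not
compute $C(d)$, and $c(d)$ is ineffective because of our treatment of small
primes.

Theorem A gives Lang's original statement with a uniform constant.

\begin{Cor}
If $P\in E(\Qb)$ has finite order $n$, then at least $\phi(n)/c(d)$ multiples of
$P$ are conjugate to $P$ over $K$.
\end{Cor}

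Section \ref{sec:orders} collects facts on orders in $\Mat(\Z_p)$. In Section
\ref{sec:heights} we prove an inequality of Mumford's type \cite{Mu} on $X(n)$,
with a logarithmic error. It forbids certain linear relations between points of
large height. Section \ref{sec:hecke} produces relations from the functional
equation and from the theorem of Kolyvagin--Logachev and Kato. In Section
\ref{sec:key} we combine the two, and obtain constraints on the Galois action at
the primes where it is small. The use of rank zero quotients follows Merel
\cite{Me}; Parent \cite{Pa} combined them with Arakelov theory and Mumford's
principle to study quadratic points of $X_0(p)$. Playing a height bound against
an isogeny estimate is the strategy of Bilu and Parent \cite{BP}.

Theorem B is proved in Section \ref{sec:local} and Theorem A in Section
\ref{sec:adelic}. The main obstacle for Theorem A is that quadratic characters
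attached to different non-split Cartan primes might be related to one another.
Proposition \ref{prop:key}(2) rules this out.

Implied constants are absolute unless a subscript indicates otherwise, and
$\omega(N)$ is the number of prime factors of $N$.

\section{Some orders of $\Mat(\Z_p)$ and their normalisers}\label{sec:orders}

For a $2\times2$ matrix $x$, put $\bar x=\tr(x)-x$. The dual $L^\vee$ of a lattice
of matrices is taken for the form $\tr(x\bar y)$. In this section $p>7$.

\subsection{Three types of orders}\label{ssec:orders}
Each order $R$ below is the inverse image in $\Mat(\Z_p)$ of a subalgebra of
$\Mat(\F_p)$, described up to conjugation. Its index is denoted by $\Delta$.

A \emph{Borel order} comes from the upper triangular matrices. Here $\Delta=p$.
With $\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$, the radical
is $\Pi R$ and $R^\vee=\Pi^{-1}R$.

A \emph{unipotent order} comes from the upper triangular matrices with equal
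diagonal entries. Here $\Delta=p^2$, and $pR^\vee$ is the inverse image of the
upper triangular matrices of trace zero.

A \emph{Cartan order} comes from a subfield $\F_{p^2}$. Here $\Delta=p^2$. Let
$\iota\in\GL_2(\Z_p)$ induce the non-trivial automorphism of $\F_{p^2}$. Then
$pR^\vee=R\iota$ and $p(R\iota)^\vee=R$. The elements of $R$ or $R\iota$ outside
$\GL_2(\Z_p)$ are those of the radical $p\Mat(\Z_p)$.

In all three cases $\det(R^\vee)\subset\Delta^{-1}\Z_p$.

\subsection{Normalisers}
Let $R$ be a Borel or Cartan order, with radical $\mathfrak r$ and normaliser
$\cN\subset\GL_2(\Q_p)$. The subgroup $\Q_p^\times R^\times$ has index $2$ in
$\cN$, the other coset being that of $\Pi$ or $\iota$. Let $\epsilon$ be the
corresponding quadratic character. Elements with $\epsilon=-1$ act on the
commutative algebra $R/\mathfrak r$ by $x\mapsto\bar x$. In the Cartan case there
is a second quadratic character $\eta$ of $\cN$, trivial on $\Q_p^\times$ and
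equal to the Legendre symbol of the determinant on $\cN\cap\GL_2(\Z_p)$.

Put $S=R^\times\cap\SL_2(\Z_p)$, $U=S\cap(1+\mathfrak r)$ and $T=S/U$. The group
$T$ is cyclic of order $p-1$ or $p+1$, and $\cN$ acts on it by
$t\mapsto t^\epsilon$. Let $T^{(2)}$ be its $2$-primary quotient and $O$ the kernel
of $S\to T^{(2)}$. For an invertible matrix $g$ we set
\[ g^\flat=g^2/\det g . \]
For $g,g'\in\cN$, both $g^\flat$ and the commutator $[g,g']$ lie in $S$.

\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item If $\epsilon(g)=1$ and $\epsilon(g')=-1$, then $g^\flat=[g,g']$ and
$(g')^\flat=-1$ in $T$.
\item In the Cartan case, write $\epsilon$ and $\eta$ additively. The class of
$[g,g']$ in $T/T^2=\F_2$ is $\epsilon(g)\eta(g')+\epsilon(g')\eta(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $g\in R^\times$. Then $g^\flat$ and $[g,g']$ both reduce to
$g/\bar g$. We may take $g'$ in $\Pi R^\times$ or $\iota R^\times$. Then $p$
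divides $\tr g'$, so $(g')^\flat+1=\tr(g')g'/\det g'$ lies in $\mathfrak r$.

(2) This is clear if $g$ and $g'$ are both in $\ker\epsilon$. If only $g$ is, the
commutator reduces to $g^{1-p}$, which is a square in $T$ exactly when $g$ is a
square in $\F_{p^2}^\times$, that is, when $g\in\ker\eta$. The other cases follow
from $[g,g']=[g',g]^{-1}=[g,g'g]$.
\end{proof}

We call a subgroup $\Gamma$ of $\cN$ \emph{dihedral} if $\epsilon$ is non-trivial
on $\Gamma$ and $\Gamma\cap\ker\epsilon$ is not contained in
$\Q_p^\times(1+\mathfrak r)$.

\begin{lemma}\label{lem:filt}
If $\Gamma$ is dihedral, then $O$ has a descending series of $\Gamma$-stable open
subgroups, with trivial intersection, whose successive quotients are simple
$\Gamma$-modules with non-trivial action.
\end{lemma}

\begin{proof}
On $O/U$, which has odd order, $\Gamma$ acts by $\epsilon$. Filter $U$ by the
groups $1+\mathfrak r^i$. In the Cartan case each graded piece is
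$\mathfrak{sl}_2(\F_p)$, the sum of the trace zero line of $\F_{p^2}$ and the
plane $\F_{p^2}\iota$. In the Borel case the pieces are alternately an
antidiagonal plane and a diagonal line of trace zero. On the lines $\Gamma$ acts
by $\epsilon$. On the planes, the eigenvalues of $g\in R^\times$ are the two
ratios of the eigenvalues of $g$ modulo $p$, and they differ from $1$ unless $g$
is scalar modulo $\mathfrak r$. So no composition factor is trivial.
\end{proof}

\section{Heights on the modular curve $X(n)$}\label{sec:heights}

\begin{notation}\label{not:X}
Let $N>1$ be squarefree with all prime factors larger than $7$, and put $n=7N$.
Let $Y(n)$ be the moduli curve over $\Q$ of elliptic curves with a basis of the
$n$-torsion, $X(n)$ its compactification, and $J=\mathrm{Pic}^0(X(n))$. There are
$\phi(n)$ geometric components, each of degree $\mu=|\SL_2(\Z/n\Z)|/2$ over the
$j$-line. For $y\in Y(n)(\Qb)$, let $h(y)$ be the absolute logarithmic Weil height
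of $j(y)$. Let $[y]\in J(\Qb)\otimes\Q$ be the class of $y-\mu^{-1}j^*(\infty)$,
the pull-back being taken on the component of $y$. The N\'eron--Tate pairing
$\langle\,,\rangle$ is normalised so that $\langle a,a\rangle$ is the height
attached to twice the theta divisor. Different components are orthogonal.
\end{notation}

\subsection{An inequality of Mumford's type}

\begin{proposition}\label{prop:mumford}
If $x\neq y$ are non-cuspidal points of one geometric component $X$, then
\[ \mu\langle[x],[y]\rangle\leq h(x)+h(y)+O\bigl(\log(n(2+h(x)+h(y)))\bigr). \]
\end{proposition}

\begin{proof}
We use the regular model $\mathcal X_0$ of $X$ over $\Z[\zeta_n]$ from
\cite[Chapters 10, 12, 13, especially Theorem 13.7.6]{KM}. It is finite over the
$j$-line, and smooth with geometrically connected fibres away from $n$. A fibre
above $p\mid n$ is reduced. It has $p+1$ geometrically irreducible components,
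permuted by $\SL_2(\F_p)$ as the points of $\mathbb P^1(\F_p)$, and all of them
pass through every supersingular point. By the mass formula there are
$\mu/(12p(p+1))$ such points.

Let $K'\supset\Q(\zeta_n)$ be a number field over which $x$ and $y$ are rational.
Let $\mathcal X$ be a desingularisation of the normal surface
$\mathcal X_0\otimes\mathcal O_{K'}$, and let $\bar x,\bar y$ be the sections
extending $x,y$. Put $\mathcal L=\mu^{-1}j^*\mathcal O(1)$, with the Fubini--Study
metric. Let $\hat x=(\bar x+V_x,g_x)$ be the arithmetic $\Q$-divisor, with $V_x$
vertical, such that $\hat x-\mathcal L$ has zero curvature and is orthogonal to
all vertical divisors. We normalise it by $V_x\cdot\mathcal L=0$ in each fibre
and $\int g_x\,c_1(\mathcal L)=0$ at each embedding $\sigma$. Define $\hat y$
likewise.

Divide global intersection numbers by $[K':\Q]$. Then
$\hat x\cdot\mathcal L=(h(x)+O(1))/\mu$ and $\mathcal L^2=O(1/\mu)$. The
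Faltings--Hriljac formula \cite{Fa} gives
\[ \langle[x],[y]\rangle=-(\hat x-\mathcal L)\cdot(\hat y-\mathcal L)
=\frac{h(x)+h(y)+O(1)}{\mu}-\hat x\cdot\hat y . \]
By our normalisations,
$\hat x\cdot\hat y=(\bar x+V_x)\cdot\bar y+[K':\Q]^{-1}\sum_\sigma g_{x,\sigma}(y)$.
We have $\bar x\cdot\bar y\geq0$, and we bound the other terms from below.

\emph{Finite places.} Only places $v$ above some $p\mid n$ contribute to $V_x$.
Let $I_0,\dots,I_p$ be the total transforms at $v$ of the components of the fibre
of $\mathcal X_0$; their sum is the divisor of $1-\zeta_p$. Divide local
intersection multiplicities by the ramification index of $v$ over $\Q(\zeta_n)$.
For a section, the multiplicities with the $I_a$ are then non-negative with sum
$1$. By symmetry $\mathcal L\cdot I_a=1/(p+1)$, $I_a\cdot I_b=\kappa$ for
$a\neq b$, and $I_a^2=-p\kappa$, where $\kappa\geq\mu/(12p(p+1))$.

Write $V_x=W+\sum c_aI_a$ at $v$, with $W$ exceptional. Exceptional curves are
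orthogonal to $\mathcal L$ and to the $I_a$, hence to $\bar x+W$. As their
intersection matrix is negative definite, $W$ is effective. The remaining
conditions read $\sum c_a=0$ and $\bar x\cdot I_a-(p+1)\kappa c_a=1/(p+1)$. So the
multiplicity of $V_x$ with $\bar y$ is at least
$\min c_a\geq-1/((p+1)^2\kappa)$. The places above $p$ have total weight
$(\log p)/(p-1)$, and therefore
\[ V_x\cdot\bar y\geq-\sum_{p\mid n}\frac{12p\log p}{(p^2-1)\mu}
\geq-\frac{2\log n}{\mu}. \]

\emph{Infinite places.} On $\Gamma(n)\backslash\mathbb H$, let $D\geq0$ be the
hyperbolic Laplacian and $k_t$ its heat kernel. We have
$Dg_x=2\pi(\delta_x-b/\mu)$, where $b$ is the bounded function
$\pi^{-1}(\operatorname{Im}\tau)^2|j'(\tau)|^2(1+|j(\tau)|^2)^{-2}$. The function
$g_x$ is bounded near the cusps. Its push-forward by $j$ is the Fubini--Study
Green function, which is bounded below. Hence its hyperbolic mean $\bar g$ is at
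least $-O(1/\mu)$, and
\[ g_x(y)=\bar g+2\pi\int_0^\infty e^{-tD}(\delta_x-b/\mu)(y)\,dt. \]
Since $k_t$ is positive with total mass $1$, the integrand is at least $-O(1/\mu)$.

Put $B=2+\log^+|j(x)|+\log^+|j(y)|$. The value $k_2(x,x)$ is at most its analogue
in level one, which is $O(\operatorname{Im}\tau)$ on the standard fundamental
domain. So $k_2(x,x)$ and $k_2(y,y)$ are $O(B)$. By Selberg's theorem \cite{Sel},
$D\geq3/16$ on functions of mean zero. For $t\geq2$, the absolute value of the
integrand is thus at most
\[ e^{-3(t-2)/16}\,\|e^{-D}(\delta_x-b/\mu)\|_2\,\|k_1(y,\cdot)\|_2\ll Be^{-3t/16}. \]
Cutting the integral at $t=2+\frac{16}3\log(\mu B)$ gives
$g_x(y)\geq-O(\log(\mu B)/\mu)$. We conclude by averaging over $\sigma$ and using
the concavity of the logarithm.
\end{proof}

\subsection{Relations which are negative on only one fibre}
Since $\langle[y],[y]\rangle\ll_n1+h(y)$, the series below converge absolutely in
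the Hilbert completion of $J(\Qb)\otimes\R$.

\begin{proposition}\label{prop:obstruction}
There is an absolute constant $c_0$ with the following property. Let $X$ be a
geometric component of $X(n)$, and let $\mathcal F$ be a non-cuspidal fibre of
$X\to X(7)$ whose points have height $h\geq c_0\log n$. Let $f$ be a real function
on the non-cuspidal points of $X(\Qb)$ with $\sum|f(y)|(1+h(y))<\infty$ and
$\sum f(y)[y]=0$. Suppose that $f\leq-c<0$ on a non-empty subset $\Sigma$ of
$\mathcal F$, and that $f\geq0$ outside $\Sigma$. Then
\[ c\ll\frac1\mu\sum_y|f(y)|\bigl(1+h(y)/h\bigr). \]
\end{proposition}

\begin{proof}
A component of $X(7)$ has genus $3$ and degree $168$ over the $j$-line. So
$|\mathcal F|=\mu/168$. If $z$ is the point below $\mathcal F$, then
$r=\langle[z],[z]\rangle$ is asymptotic to $6h/168$ as $h\to\infty$, by the height
machine on this fixed curve. By the projection formula, every row of the matrix
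$(\langle[y],[y']\rangle)_{y,y'\in\mathcal F}$ has sum $r$. For $c_0$ large we have
$r\geq5h/168$, and the off-diagonal entries are at most $3h/\mu$ by Proposition
\ref{prop:mumford}. For a real vector $(w_y)_{y\in\mathcal F}$ it follows that
\[ \Bigl\|\sum w_y[y]\Bigr\|^2
=r\sum w_y^2-\frac12\sum_{y\neq y'}\langle[y],[y']\rangle(w_y-w_{y'})^2
\geq\frac{2h}{168}\sum w_y^2 . \]
Take $w=|f|\one_\Sigma$, so that $\sum w_y[y]=\sum_{y'\notin\Sigma}f(y')[y']$.
Using Proposition \ref{prop:mumford} again,
\[ \frac{ch}{84}\sum w_y\leq
\sum_{y\in\Sigma,\ y'\notin\Sigma}w_yf(y')\langle[y],[y']\rangle
\ll\frac1\mu\sum w_y\sum_{y'}|f(y')|\,(h+h(y')). \qedhere \]
\end{proof}

\section{Relations between Hecke correspondences}\label{sec:hecke}

\subsection{The adelic action}
Let $\mathcal Y$ be the set of elliptic curves over $\Qb$, up to isogeny, endowed
with an $\Af$-basis of the rational adelic Tate module. The group
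$\bG=\GL_2(\Af)/\Q^\times$ acts on it on the right. This action commutes with that
of $G_\Q$ and is free on the points without complex multiplication. We have
$Y(n)(\Qb)=\mathcal Y/\bK(n)$, where $\bK(n)$ is the principal congruence subgroup
of $\GL_2(\hZ)$. Haar measures give mass $1$ to $\Mat(\hZ)$, to $\GL_2(\hZ)$, and
to the image of $\GL_2(\hZ)$ in $\bG$.

For $g\in\GL_2(\Af)$ put $\nu(g)=|\det g|^{-1}\in\Q_{>0}$. Let $\deg g$ be the least
value of $\nu$ on $\Q^\times g\cap\Mat(\hZ)$. The curves underlying $z$ and $zg$
are linked by an isogeny of degree $\deg g$. The behaviour of the Faltings height
under isogeny therefore gives $h(zg)\ll1+h(z)+\log\deg g$.

Let $F$ be a real function on $\bG$, bi-invariant under $\bK(n)$, for which
\[ \|F\|=\int_{\bG}|F(g)|(1+\log\deg g)\,dg \]
is finite. For $z\in\mathcal Y$ without complex multiplication, let $z*F$ be the
function on $Y(n)(\Qb)$ equal to $F(g)$ at $zg$ and to $0$ outside $z\bG$. If
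$h(z)\geq1$, then
\begin{equation}\label{eq:mass}
\sum_y|(z*F)(y)|\bigl(1+h(y)/h(z)\bigr)\ll\phi(n)\,\mu\,\|F\| .
\end{equation}
The function $F$ defines an absolutely convergent sum $\sT(F)$ of Hecke
correspondences in $\operatorname{End}(J)\otimes\R$. These correspondences preserve
cuspidal divisors, so the Manin--Drinfeld theorem gives
\[ \sum_y(z*F)(y)[y]=\sT(F)[z]. \]

\subsection{Two consequences of the functional equation}
Let $\Phi$ be a real, locally constant, compactly supported function on
$\Mat(\Af)$, invariant under $\hZ^\times$ and bi-invariant under $\bK(n)$. Let
$\widehat\Phi$ be its Fourier transform for the form $\tr(x\bar y)$ and the
standard character of $\Af/\hZ$. It has the same properties. Moreover, if $\Phi$ is
left invariant under some $g\in\GL_2(\hZ)$, so is $\widehat\Phi$, because
$\bar g=\det(g)g^{-1}$. For $t>0$ define two functions on $\bG$:
\[ \theta_{\Phi,t}(g)=t\sum_{r\in\Q_{>0}}\Phi(rg)e^{-2\pi t\nu(rg)},\qquad
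\lambda_{\Phi,t}(g)=\sum_{r\in\Q_{>0}}\Phi(rg)\frac{e^{-2\pi t\nu(rg)}}{\nu(rg)} . \]
Their norms are finite by Lemma \ref{lem:lattice}(3) below.

\begin{proposition}\label{prop:FE}
The operator $\sT(\theta_{\Phi,t}+\theta_{\widehat\Phi,1/t})$ is zero, and the
operator $\sT(\lambda_{\Phi,t}-\lambda_{\widehat\Phi,1/t})$ annihilates
$J(\Q)\otimes\R$.
\end{proposition}

\begin{proof}
The algebra $\operatorname{End}(J)\otimes\R$ acts faithfully on the holomorphic
differentials of $X(n)$. These form the sum of the spaces $\varpi^{\bK(n)}$, where
$\varpi$ runs over the finite parts of the cuspidal representations of weight $2$.
Our functions are invariant under $\hZ^\times$, so they act by zero unless
$\varpi$ has trivial central character. In that case let $f$ be the newform of
$\varpi$, and put
\[ Z(\Phi,s)=\int_{\GL_2(\Af)}\Phi(g)\,\nu(g)^{-s}\varpi(g)\,dg\qquad(\operatorname{Re}s>2). \]
By Godement and Jacquet \cite[Theorems 3.3 and 13.8]{GJ}, $Z(\Phi,s)$ is the product
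of $L(f,s)$ by an operator-valued Laurent polynomial in finitely many
$\ell^{-s}$, and $\Lambda(\Phi,s)=(2\pi)^{-s}\Gamma(s)Z(\Phi,s)$ satisfies
\[ \Lambda(\Phi,s)=-\Lambda(\widehat\Phi,2-s). \]
Here $-1$ is the archimedean root number in weight $2$, and we have used
$\varpi(g^{-1})=\varpi(\bar g)$.

Now $\Lambda(\Phi,s)=\int_0^\infty\varpi(\theta_{\Phi,u})u^{s-2}\,du$. Mellin
inversion gives $\varpi(\theta_{\Phi,u})=-\varpi(\theta_{\widehat\Phi,1/u})$, which
is the first assertion. Taking $s=1$ and cutting the integral at $u=t$, we get
\[ \varpi(\lambda_{\Phi,t}-\lambda_{\widehat\Phi,1/t})=Z(\Phi,1), \]
which vanishes if $L(f,1)=0$.

The representation $\varpi$ is generated by its new vector, and Hecke
correspondences are defined over $\Q$. So the factor of $J$ attached to the
conjugates of $\varpi$ is isogenous over $\Q$ to a power of the modular abelian
variety $A_f$. If $L(f^\sigma,1)=0$ for every conjugate $f^\sigma$, our operator
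is zero on this factor. Otherwise $A_f(\Q)$ is finite, by the theorem of
Kolyvagin--Logachev \cite{KL} and Kato \cite[Corollary 14.3]{Ka}.
\end{proof}

\subsection{Positive relations}
Let $L\subset\Mat(\Af)$ be a lattice stable on both sides under $\bK(n)$, and let
$m_L(g)$ be the least value of $\nu$ on $\Q^\times g\cap L$. It is a product of
local factors. For the indicator function of $L$ we find
\[ \theta_{L,t}(g)=t\sum_{k\geq1}e^{-2\pi tk^2m_L(g)} . \]
Put $\rho_{L,t}=\theta_{L,t}+\vol(L)\,\theta_{L^\vee,1/t}$. This function is
non-negative, and $\sT(\rho_{L,t})=0$ by Proposition \ref{prop:FE}.

\begin{lemma}\label{lem:lattice}
Write $m=m_L(g)$, and let $w,\delta>0$.
\begin{enumerate}
\item We have $0\leq\sqrt{t/(8m)}-\theta_{L,t}(g)\leq t$.
\item We have $\sum_{k^2m\geq w}(k^2m)^{-1}\ll(mw)^{-1/2}$. If $tw\leq1$, then
\[ \sum_{k^2m\geq w}\frac{e^{-2\pi tk^2m}}{k^2m}\ll(tw)^{-1/2}\,\theta_{L,t}(g). \]
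\item If $Q\Mat(\hZ)\subset L\subset Q^{-1}\Mat(\hZ)$ for a positive integer $Q$,
then
\[ \|\theta_{L,t}\|\ll_\delta Q^{5\delta}t^{-1-2\delta}\vol(L). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with an integral gives (1) and the first bound of (2). If $tm\leq1$,
then $\theta_{L,t}(g)\gg\sqrt{t/m}$ and the second bound follows from the first.
If $tm>1$, it holds term by term.

For (3), use $\deg g\leq Q^2\nu(g)$ on $L$ and $e^{-x}\ll_\delta x^{-2-2\delta}$.
This gives
\[ \|\theta_{L,t}\|\ll_\delta Q^{2\delta}t^{-1-2\delta}
\int_{L\cap\GL_2(\Af)}|\det g|^{2+\delta}\,dg . \]
The primes $\ell\nmid Q$ contribute at most $\zeta(1+\delta)\zeta(2+\delta)$ to
the integral. At $\ell\mid Q$, the measure $|\det g|^2dg$ is at most $8/3$ times
the additive Haar measure. These primes therefore contribute at most
$(8/3)^{\omega(Q)}Q^{2\delta}\vol(L)$.
\end{proof}

\section{Galois action on the isogeny class of $E$}\label{sec:key}

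From here on, unless stated otherwise, $E$ has no complex multiplication. We
enlarge $G$ as in the theory of $\Q$-curves (see Elkies \cite{El} and Ribet
\cite{Ri}).

\begin{notation}\label{not:tG}
Let $x\in\mathcal Y$ be given by $E$ and the chosen basis, so that
$\sigma x=x\varphi(\sigma)$ for $\sigma\in G_K$. Put $h=h(x)$ and
\[ \tG=\{g\in\GL_2(\Af):\ xg\in G_\Q x\}. \]
Its projection to $\GL_2(\Q_p)$ is denoted by $\tG_{p^\infty}$. The stabiliser of
$x\bG$ in $G_\Q$ is $G_k$ for a subfield $k$ of $K$. The equation $\sigma x=xg$
defines a surjective homomorphism $G_k\to\tG/\Q^\times$. Hence
$[\tG:\Q^\times G]$ divides $[K:k]$. The Weil pairing gives
$\det g=\nu(g)\chi(\sigma)$. The group $\tG$ does not change when $K$ is extended.
\end{notation}

\begin{proposition}\label{prop:key}
There is a constant $C_1=C_1(d)$ such that the following holds whenever
$[K:\Q]\leq d$.
\begin{enumerate}
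\item Let $p>C_1$, and let $R$ be an order from \S\ref{ssec:orders}, of index
$\Delta$, with $G_{p^\infty}\subset R^\times$. Then there is $g\in\tG$ such that
$g_p\in R^\vee$, $\det g_p\in\Delta^{-1}\Z_p^\times$, and no prime factor of
$\deg g$ exceeds $p$.
\item Let $p$ be a prime and $I$ a non-empty finite set of primes. Suppose that
each $q\in I\cup\{p\}$ exceeds $C_1$ and that $\tG_{q^\infty}$ lies in the
normaliser $\cN_q$ of a Cartan order $R_q$. Then the character
$\epsilon_p\prod_{q\in I}\eta_q$ is non-trivial on $\tG$.
\end{enumerate}
\end{proposition}

We prove both assertions together. For the rest of this section we assume that
the conclusion of (1) or of (2) fails, and we construct a relation forbidden by
Proposition \ref{prop:obstruction}.

\subsection{Choice of the data}
In case (1), put $N=p$, $I=\emptyset$, $H=R^\times$, $\xi=1$ and $\Phi_N=\one_R$.
Let $\mathscr L_N=\{R\}$.

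In case (2), let $N$ be the product of the primes of $I\cup\{p\}$, and put
$\Delta=N^2$. Put $H=\prod_{q\mid N}(\cN_q\cap\GL_2(\Z_q))$,
$\xi=\epsilon_p\prod_{q\in I}\eta_q$ and $\Phi_N=\xi\one_H$. Let $\mathscr L_N$
consist of the $2^{\omega(N)}$ lattices $\prod_{q\mid N}L_q$ with
$L_q\in\{R_q,R_q\iota_q\}$.

In both cases $\xi$ is trivial on $\tG$, and $N_1=\prod_{q\in I}q$ is at most
$\Delta^{1/2}$. We work at level $n=7N$. An integer $M\geq7$ will be chosen in
terms of $d$, and we take $C_1>M$. The symbol $o(1)$ refers to $C_1\to\infty$ with
$d$ and $M$ fixed, uniformly in all other data. For instance
$2^{\omega(N)}=\Delta^{o(1)}$.

Let $R_7=\Z_7+7\Mat(\Z_7)$, and put
\[ \bK=H\times R_7^\times\times\prod_{\ell\nmid n}\GL_2(\Z_\ell),\qquad
\bK^+=\bK\cap\ker\xi,\qquad \bK'=\GL_2(\Z_7)\,\bK . \]
Complete each lattice of $\mathscr L_N$ by $R_7$ at $7$ and by $\Mat(\Z_\ell)$ at
$\ell\nmid n$. This gives a set $\mathscr L$ of lattices $L$, with
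\begin{equation}\label{eq:L}
\vol(L)\ll\Delta^{-1},\qquad m_L\geq1,\qquad m_{L^\vee}\gg\Delta^{-1}.
\end{equation}
Let $\Phi$ be the product of $\Phi_N$ with the indicator functions of $R_7^\times$
at $7$, of $\GL_2(\Z_\ell)$ at the other primes $\ell\leq M$, and of
$\Mat(\Z_\ell)$ at the remaining primes. Finally put
\[ a(g)=\varsigma^{-1}\sum_{L\in\mathscr L}m_L(g)^{-1/2},\qquad
\varsigma=\sum_{L\in\mathscr L}m_L(1)^{-1/2}\geq1 . \]
The function $a$ is bi-invariant under $\bK$ and invariant under conjugation by
$\GL_2(\Z_7)$. Moreover
\begin{equation}\label{eq:a}
a=1\ \text{ on }\Q^\times\bK,\qquad a\leq2^{-1/2}\ \text{ elsewhere.}
\end{equation}
Indeed, $a$ is a product of local factors. At a prime $\ell$ where only one
lattice occurs, that lattice is an order; the factor is $1$ on the scalar
multiples of its units, and at most $\ell^{-1/2}$ elsewhere. At $q\mid N$ in case
(2), the factor is $1$ on $\cN_q$ and at most $2q^{-1/2}$ elsewhere.

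\begin{lemma}\label{lem:height}
If $C_1$ is large enough, then $h\geq c_0\log n$.
\end{lemma}

\begin{proof}
We follow Masser and W\"ustholz \cite{MW}. By \cite[Th\'eor\`eme 1.4]{GR}, there is
an absolute constant $\gamma$ such that any abelian variety isogenous to $E^i$
($i=1,2$) over a finite extension $K'$ of $K$ has an isogeny onto $E^i$ of degree
at most $(2[K':\Q](1+h))^\gamma$.

If $R$ is Borel or unipotent, take the quotient of $E$ by a rational subgroup of
order $p=N$. Any isogeny from it to $E$ has degree at least $N$. In the other
cases, over an extension of degree at most $2^{\omega(N)}$, Galois commutes with
an endomorphism $\alpha$ of $E[N]$ which is non-scalar modulo every $q\mid N$. An
integer matrix which kills the graph of $\alpha$ is divisible by $N$. So any
isogeny from $E^2/\mathrm{graph}(\alpha)$ to $E^2$ has degree at least $N^2$.
In all cases $N\leq(2^{\omega(N)+1}d(1+h))^\gamma$, whence
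$1+h\geq N^{1/\gamma-o(1)}$.
\end{proof}

\subsection{Majorisation by positive relations}
Put $t=\Delta^{-0.7}$ and $F=\lambda_{\Phi,t}-\lambda_{\widehat\Phi,1/t}$. We regard
$\xi\one_\bK$ as a function on $\bG$.

\begin{lemma}\label{lem:major}
There are linear combinations $\psi$ and $\beta$ of functions $\rho_{L,u}$, with
positive coefficients and with norms at most $\Delta^{-0.05+o(1)}$, such that:
\begin{enumerate}
\item $\psi=a+o(1)$ uniformly on $\bG$;
\item $|F-e^{-2\pi t}\xi\one_\bK|\leq\beta$ on $\bG$;
\item $\beta\leq c_1M^{-1/2}+o(1)$ on $\bK'\tG\bK'$, where $c_1$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
All lattices below satisfy the hypothesis of Lemma \ref{lem:lattice}(3) with
$Q=N\prod_{\ell\leq M}\ell$. So for $\Delta^{-1}\leq u\leq\Delta$, parts (3) and (1)
of that lemma give
\begin{equation}\label{eq:rho}
\|\rho_{L,u}\|\leq\Delta^{o(1)}\Bigl(\frac{\vol(L)}u+u\Bigr),\qquad
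\rho_{L,u}\leq\sqrt{\frac u{m_L}}+\frac{\vol(L)}{\sqrt{u\,m_{L^\vee}}} .
\end{equation}
Take $u=\Delta^{-0.48}$ and
$\psi=\varsigma^{-1}\sqrt{8/u}\,\sum_{L\in\mathscr L}\rho_{L,u}$. By \eqref{eq:L},
\eqref{eq:rho} and Lemma \ref{lem:lattice}(1),
\begin{equation}\label{eq:psi}
\|\psi\|\leq\Delta^{-0.24+o(1)},\qquad
-\Delta^{-0.24+o(1)}\leq\psi-a\leq\Delta^{-0.02+o(1)} .
\end{equation}

On the support of $\Phi$, the value of $\nu$ is an integer without prime factor
$\leq M$. The terms of $\lambda_{\Phi,t}$ with $\nu=1$ give
$e^{-2\pi t}\xi\one_\bK$. For a given $g$, the multiples $rg$ in the support of
$\Phi$, if there are any, all lie in a single $L\in\mathscr L$, and then
$a(g)=m_L(g)^{-1/2}$. Put $w=\Delta^{0.44}$. We bound the rest of $F$ in three
pieces.

\emph{Terms of $\lambda_{\Phi,t}$ with $M<\nu\leq w$.} By Lemma
\ref{lem:lattice}(2), their sum is $O(M^{-1/2}a(g))$. If there are such terms,
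then $a(g)\geq\Delta^{-0.22}$, so $a(g)\leq2\psi(g)$ by \eqref{eq:psi}. Hence this
piece is bounded in absolute value by $\beta_1=c_1M^{-1/2}\psi$.

\emph{Terms of $\lambda_{\Phi,t}$ with $\nu>w$.} We have
$(tw)^{-1/2}=\Delta^{0.13}$. By Lemma \ref{lem:lattice}(2), this piece is bounded
by a constant multiple $\beta_2$ of $\Delta^{0.13}\sum_{L\in\mathscr L}\rho_{L,t}$.
By \eqref{eq:L} and \eqref{eq:rho},
\[ \|\beta_2\|\leq\Delta^{-0.17+o(1)},\qquad\sup\beta_2\leq\Delta^{-0.02+o(1)}. \]

\emph{The function $\lambda_{\widehat\Phi,1/t}$.} We bound the local factors of
$\widehat\Phi$.
\begin{itemize}
\item At $\ell\leq M$, the factor is supported on $\ell^{-1}\Mat(\Z_\ell)$ and
bounded by $1$.
\item At $q\in I$, it is supported on $q^{-1}\Mat(\Z_q)$. Each value is $q^{-4}$
times a signed sum of two quadratic Gauss sums over $\F_{q^2}$, so it is bounded
by $2q^{-3}$.
\item At $p\notin I$, the factor of $\Phi$ is $\one_R$ in case (1), and
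$\one_{R_p}-\one_{R_p\iota_p}$ in case (2). The transform of each of these
indicator functions is $N_1^2/\Delta$ times that of the dual lattice.
\end{itemize}
Thus $|\widehat\Phi|\leq2^{|I|}(\Delta N_1)^{-1}\sum_{L'}\one_{L'}$, where $L'$ runs
over one or two lattices with
\[ \vol(L')\ll_M\Delta N_1^2,\qquad m_{L'}\gg_M\Delta^{-1},\qquad
m_{L'^\vee}\geq N_1^2 . \]
Apply Lemma \ref{lem:lattice}(2) with parameter $1/t$ and a threshold
$\asymp_M\Delta^{-1}$ below all values of $m_{L'}$. It shows that
$|\lambda_{\widehat\Phi,1/t}|\leq\beta_3$, where, for some constant $c_M$,
\[ \beta_3=c_M\,2^{|I|}N_1^{-1}\Delta^{-0.85}\sum_{L'}\rho_{L',1/t}. \]
By \eqref{eq:rho} and $N_1\leq\Delta^{1/2}$, we get
$\|\beta_3\|\leq\Delta^{-0.05+o(1)}$ and
\[ \beta_3(g)\ll_M\frac{2^{|I|}}{N_1}\sum_{L'}\bigl(\Delta\,m_{L'}(g)\bigr)^{-1/2}
+\Delta^{-0.2+o(1)} . \]
In case (2) this is $o(1)$ for all $g$, because $I$ is non-empty and so
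$2^{|I|}/N_1\leq2/C_1$. In case (1), $\Delta m_{L'}(g)$ is, up to a constant
depending on $M$, the product of $\Delta m_{R^\vee}(g_p)\in\{1,p,p^2,\dots\}$ and
of the prime-to-$p$ part of $\deg g$. As the conclusion of (1) fails, this product
is at least $p$ on $\tG$. It is bi-invariant under $\bK'$, so $\beta_3=o(1)$ on
$\bK'\tG\bK'$.

The function $\beta=\beta_1+\beta_2+\beta_3$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We have $G\subset\GL_2(\Z_7)\bK^+$ and $[\GL_2(\Z_7):R_7^\times]=336$. So the set
$G_\Q\,x\,\GL_2(\Z_7)\bK^+$ consists of at most $336d$ orbits of $\bK^+$, which are
permuted transitively by $G_\Q\times\GL_2(\Z_7)$. Let $\Omega\ni x$ be a set of
representatives. All its points have height $h$. Since $\xi$ is trivial on $\tG$,
the sets $z\bK$ for $z\in\Omega$ are pairwise disjoint.

By transitivity and the invariance properties of $a$, the function
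$\sum_{z\in\Omega}z*a$ takes a constant value $a_0$ on $\Omega\bK^+$, and
$1\leq a_0\leq336d$. Define
\[ f=\frac1{a_0-3/4}\sum_{z\in\Omega\smallsetminus\{x\}}z*\psi
+\sum_{z\in\Omega}z*(\beta-F). \]
The image of $\Omega\bK^+$ in $Y(n)$ is a divisor defined over $\Q$, and $F$ is left
invariant under $\bK^+$. Proposition \ref{prop:FE} therefore gives
$\sum_{z\in\Omega}\sT(F)[z]=0$. Also $\sT(\psi)=\sT(\beta)=0$. Hence
$\sum f(y)[y]=0$, and this holds on each geometric component separately.

We read off the sign of $f$ from Lemma \ref{lem:major} and \eqref{eq:a}, for $C_1$
large.
\begin{itemize}
\item Outside $\Omega\bK^+$, every term is non-negative.
\item On $z\bK^+$ with $z\in\Omega\smallsetminus\{x\}$, we have
$f\geq\dfrac{a_0-2^{-1/2}-o(1)}{a_0-3/4}-1\geq0$.
\item On $x\bK^+$, only values of $\beta$ on $\bK'\tG\bK'$ occur. So
\[ f\leq\frac{a_0-1}{a_0-3/4}-1+2c_1|\Omega|M^{-1/2}+o(1)
\leq-\frac1{1344d}+672c_1dM^{-1/2}+o(1). \]
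\end{itemize}
Choose $M$ in terms of $d$ so that the last expression is at most $-1/(2000d)$ for
all large $C_1$.

Let $X$ be the component containing $x$, and let $\Sigma$ be the part of the image
of $x\bK^+$ lying in $X$. The group $\bK^+$ acts on $X(7)$ through scalars, and only
$\pm1$ preserve a component. So $\Sigma$ lies in one fibre of $X\to X(7)$.

The function $f$ is invariant under $\hZ^\times$, and the orbit of $X$ under this
group has $\phi(n)/2^{\omega(n)}$ elements. Moreover
$\|F\|\leq\|\beta\|+\vol(\bK)$ and $\vol(\bK)\leq\Delta^{-1+o(1)}$. Lemma
\ref{lem:height}, Proposition \ref{prop:obstruction} and \eqref{eq:mass} now give
\[ \frac1{2000d}\ll2^{\omega(n)}|\Omega|\,(\|\psi\|+\|\beta\|+\|F\|)
\leq\Delta^{-0.05+o(1)} . \]
This is impossible when $C_1$ is large enough in terms of $d$.\qed

\section{Case of a single prime}\label{sec:local}

Put $C(d)=\max(C_1(2d),20d+1)$. We call $p$ \emph{deficient} if $p>C(d)$ and $G_p$
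does not contain $\SL_2(\F_p)$. By Serre's theorem there are finitely many
deficient primes. For the other primes $p>C(d)$, the group $G_{p^\infty}$ contains
$\SL_2(\Z_p)$, by \cite[IV, \S3.4, Lemma 3]{Se1} applied to its commutator subgroup.

\subsection{The image at a deficient prime}

\begin{proposition}\label{prop:dihedral}
If $p$ is deficient, then $\tG_{p^\infty}$ is a dihedral subgroup of the normaliser
of a Borel or Cartan order. The Borel case occurs for at most $d$ primes, and only
if $d$ is even and $E[p]$ is reducible.
\end{proposition}

\begin{proof}
By \cite[Lemme 2.5]{Da1} and its proof, the projective image modulo $p$ of some
inertia group above $p$ has an element of order at least $(p-1)/(4d)>5$. By the
classification of subgroups of $\GL_2(\F_p)$ \cite[\S2]{Se2}, $G_p$ thus lies in a
Borel subgroup or in the normaliser of a Cartan subgroup. On the Bruhat--Tits tree,
$G_{p^\infty}$ fixes the standard vertex $v_0$. So $\tG_{p^\infty}$ has a finite
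orbit, and hence fixes a point.

Suppose first that $E[p]$ is reducible over an extension of $K$ of degree at most
$2$. Apply Proposition \ref{prop:key}(1) over that field to the corresponding Borel
order $R$. We obtain $g\in\tG$ with $g_p\in\Pi^{-1}R^\times$. This element reverses
the edge attached to $R$, and its only fixed point is the midpoint of that edge.
Hence $\tG_{p^\infty}\subset\cN$ and $G_{p^\infty}\subset R^\times$. In particular
$E[p]$ is reducible over $K$.

The character $\epsilon$ is non-trivial on $\tG$ and trivial on $\Q^\times G$, so
$d$ is even. The prime $p$ is the largest prime factor of $\deg g$, and $\deg g$
depends only on the coset $g\Q^\times G$. So there are at most $d$ such primes.
If $G_{p^\infty}$ is not contained in $\Z_p^\times(1+\mathfrak r)$, then
$\tG_{p^\infty}$ is dihedral. Otherwise $G_{p^\infty}$ consists of units of a
unipotent order. Proposition \ref{prop:key}(1) for that order gives an element of
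$\tG_{p^\infty}\cap R^\times$ with trace divisible by $p$. It is not scalar modulo
$\mathfrak r$, so again $\tG_{p^\infty}$ is dihedral.

In the remaining case $G_p$ is irreducible and normalises a non-split Cartan
subgroup. Then $v_0$ is the only fixed point of $G_{p^\infty}$, so
$\tG_{p^\infty}\subset\Q_p^\times\GL_2(\Z_p)$. The image of $\tG_{p^\infty}$ in
$\mathrm{PGL}_2(\F_p)$ contains that of $G_p$ with index at most $d<p$, so its order
is prime to $p$. It contains an element of order larger than $5$ coming from the
Cartan subgroup. It is therefore cyclic or dihedral in the usual sense, and
normalises the group generated by that element. So $\tG_{p^\infty}$ normalises the
Cartan order $R$. If $\epsilon$ were trivial on $\tG$, Proposition
\ref{prop:key}(1) would give an element of $\tG_{p^\infty}$ in $R^\times\iota$, a
contradiction.
\end{proof}

At a deficient prime $p$, the objects of Section \ref{sec:orders} now carry an
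index $p$. Let $P$ be a set of deficient primes. Let $A_P\subset\prod_{p\in P}S_p$
be the closure of the projection of the commutator subgroup of $\tG$. Let $A'_P$ be
the closed subgroup generated by $A_P$, by $-1$, and by the projections of the
$g^\flat$ for $g\in\tG$. Each $g^\flat$ is a scalar multiple of an element of $\tG$.
Hence $A_P$ is normal in $A'_P$, and $\tG$ acts trivially on $A'_P/A_P$.

\begin{lemma}\label{lem:odd}
We have $A'_P\cap\prod_{p\in P}O_p\subset A_P$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:filt}, $\prod O_p$ has a series $(O^i)$ whose quotients
$V_i=O^i/O^{i+1}$ are non-trivial simple $\tG$-modules. The image of $A'_P\cap O^i$
in $V_i$ is $0$ or $V_i$. In the second case its commutators with $\tG$ generate
$V_i$, and they lie in $A_P\cap O^i$. So $A_P\cap O^i$ and $A'_P\cap O^i$ have the
same image in $V_i$ for every $i$. As $A_P$ is closed, the lemma follows by
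successive approximation.
\end{proof}

\subsection{Proof of Theorem B}
Let $\chi_p$ be the $p$-adic cyclotomic character. If $p$ is not deficient, then
$G_{p^\infty}$ contains $\det g=g^2(g^\flat)^{-1}$ for each of its elements $g$. So
it contains $\chi_p(G_K)$, and both assertions follow. Assume now that $p$ is
deficient.

(1) Consider the group
\[ \Gamma=\{\pm g_p/\sqrt{\nu(g)}:\ g\in\tG\}\subset\GL_2(\Qb_p). \]
By Notation \ref{not:tG}, $\Gamma/\{\pm1\}$ is a quotient of $G_k$, the subgroup
$\pm G_{p^\infty}$ has index dividing $[K:k]$, and $\det\Gamma=\chi_p(G_k)$. In
particular $\Gamma$ is compact, so it contains $A_{\{p\}}$. Lemmas
\ref{lem:comm}(1) and \ref{lem:odd} give $\gamma^\flat\in\pm A_{\{p\}}$ for all
$\gamma\in\Gamma$. Hence $\Gamma$ contains every homothety $\det\gamma$, that is,
the central subgroup $Z=\chi_p(G_k)$. The index of $Z\cap\pm G_{p^\infty}$ in $Z$
divides $[K:k]$, and that of $Z$ in $\Z_p^\times$ divides $[k:\Q]$. This proves (1).

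(2) By (1) and $p>2d$, the group $G_{p^\infty}$ contains $1+p\Z_p$. If one of its
elements is congruent to a scalar modulo $\mathfrak r$, then the $p^i$-th powers of
that element converge to the Teichm\"uller lift of the scalar. It is thus enough to
work modulo $\mathfrak r$. There we use two identities from \cite[\S2.3]{Da1}, where
they are credited to Boxall.

In the Cartan case, the inertia group used in Proposition \ref{prop:dihedral} has
image of order prime to $p$ in $G_p$. This image is therefore cyclic. A generator
$g$ has projective order larger than $2$, so it lies in $\F_{p^2}^\times$. As $p$ is
unramified, the homothety $g^{p+1}=\det g$ generates $\F_p^\times$. So
$\Z_p^\times\subset G_{p^\infty}$.

In the Borel case, $p$ is unramified in the Galois closure $K'$ of $K$ over $\Q$.
Choose $g$ in the image of $G_{K'}$ such that $\det g$ generates $\F_p^\times$, and
choose $g'\in\tG_{p^\infty}$ with $\epsilon(g')=-1$. Since $G_{K'}$ is normal in
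$G_k$, the element $g\cdot g'g{g'}^{-1}$ lies in $\pm G_{p^\infty}$. It is congruent
to $g\bar g=\det g$ modulo $\mathfrak r$. So $\Z_p^\times\subset\pm G_{p^\infty}$, and
$G_{p^\infty}$ contains the squares of the homotheties. If $p\equiv1\bmod4$, these
include $-1$. The remaining claims are in Proposition \ref{prop:dihedral}.\qed

\begin{remark}\label{rem:sharp}
Let $d$ be odd, let $p\equiv1\bmod d$, and let $K$ be the subfield of degree $d$ of
$\Q(\zeta_p)$. The determinant forces every homothety of $\pm G_{p^\infty}$ to be a
$d$-th power. So the index in (1) is exactly $d$.

Suppose next that $p\equiv3\bmod4$ and that $G_K$ acts on a line of $E[p]$ by a
character $\lambda$. For the quadratic twist of $E$ by $\lambda^{(p-1)/2}$, this
character becomes $\lambda^{(p+1)/2}$, whose values are squares. The image for that
twist does not contain $-1$. So the exception in (2) occurs as soon as such an
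isogeny exists.
\end{remark}

\section{Case of the adelic representation}\label{sec:adelic}

In this section $P$ is the set of all deficient primes. We have no bound for its
cardinality.

\subsection{The deficient primes taken together}

\begin{proposition}\label{prop:two}
The index of $A_P$ in $A'_P$ is at most $2^{2d(2d+1)}$.
\end{proposition}

\begin{proof}
Let $Q$ be the quotient of $\prod_{p\in P}T_p^{(2)}$ by the image of $A_P$. By
Lemma \ref{lem:odd}, $A'_P/A_P$ embeds in the $\tG$-invariants of $Q$. We use
additive notation.

For a Cartan prime $q$, the character $\eta_q\circ\varphi$ is the restriction to
$G_K$ of the quadratic character of conductor $q$. These characters are independent
on $G_\Q$, and at most $d$ of their sums are trivial on $G_K$. So there is a set
$B\subset P$ of cardinality $b\leq2d$, containing the Borel primes, such that the
$\eta_q$ for $q\in P\smallsetminus B$ are linearly independent on $\tG$.

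We claim that $A_P$ maps onto $\prod_{q\in P\smallsetminus B}T_q^{(2)}$. It suffices
to check this modulo $2$. If it failed, Lemma \ref{lem:comm}(2) would give a
non-empty set $I_0\subset P\smallsetminus B$ with
\[ \sum_{q\in I_0}\bigl(\epsilon_q(g)\eta_q(g')+\epsilon_q(g')\eta_q(g)\bigr)=0
\qquad\text{for all }g,g'\in\tG . \]
Fix $p\in I_0$, and choose $g'$ with $\eta_p(g')=1$ and $\eta_q(g')=0$ for the other
$q\in I_0$. We obtain $\epsilon_p=\sum_{q\in I}\eta_q$ on $\tG$, where
$I=\{q\in I_0:\epsilon_q(g')=1\}$. The set $I$ is non-empty by Proposition
\ref{prop:dihedral}. This contradicts Proposition \ref{prop:key}(2), and proves the
claim.

Hence $Q$ is a quotient of the $\tG$-module $\prod_{p\in B}T_p^{(2)}$. In particular
it is generated by $b$ elements. The group $\tG$ acts through its image $V$ under
$(\epsilon_p)_{p\in P}$, an elementary abelian $2$-group. The common kernel
$V_B\subset V$ of the $\epsilon_p$ for $p\in B$ acts trivially on $Q$. Let $W$ be a
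complement of $V_B$ in $V$, so that $|W|$ divides $2^b$, and put $e=\sum_{w\in W}w$.

Let $p\in P$. If $\epsilon_p$ is non-trivial on $W$, then $e$ kills $T_p^{(2)}$.
Otherwise $\epsilon_p$ is non-trivial on $V_B$, and then $2$ kills the image of
$T_p^{(2)}$ in $Q$. So $2e$ kills $Q$. The invariants of $Q$ are thus killed by
$2^{b+1}$, and there are at most $2^{b(b+1)}$ of them.
\end{proof}

\subsection{The other primes}

\begin{lemma}\label{lem:other}
There is an integer $m$, depending only on $d$ and with all prime factors at most
$C(d)$, such that $G$ contains
\[ \Lambda=\{g\in\SL_2(\hZ):\ g\equiv1\bmod m,\ \ g_p=1\text{ for }p\in P\}. \]
\end{lemma}

\begin{proof}
Let $m_0$ be the product of the primes $\ell\leq C(d)$. By Cadoret and Tamagawa
\cite[Theorem 1.1]{CT}, the index of the $\ell$-adic image of a curve without
complex multiplication is bounded in terms of $\ell$ and the degree of the field.
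Over $K(E[m_0])$, the image in $\prod_{\ell\mid m_0}\GL_2(\Z_\ell)$ is the product
of its projections, since these are pro-$\ell$. So it contains an open subgroup
depending only on $d$. The closed second derived group $G''$ of $G$ therefore
projects onto a subgroup of $\prod_{\ell\mid m_0}\SL_2(\Z_\ell)$ containing the
congruence subgroup of some level $m=m(d)$.

Let $p>C(d)$ be non-deficient. The simple group $\mathrm{PSL}_2(\F_p)$ is a
subquotient of $G''$, but of no $\GL_2(\Z_\ell)$ with $\ell\neq p$. It is thus a
subquotient of the group of elements of $G''$ which are trivial away from $p$. By
\cite[IV, \S3.4]{Se1}, that group is all of $\SL_2(\Z_p)$.

For $p\in P$ the group $G_p$ is metabelian, so the projection of $G''$ at $p$ is a
pro-$p$ group. The projections of $G''$ at $P$ and at the primes dividing $m_0$ thus
have coprime orders. It follows that $G''$ is the product of these two projections
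and of the groups $\SL_2(\Z_p)$ above. Hence it contains $\Lambda$.
\end{proof}

\subsection{Proof of Theorem A}
Suppose first that $E$ has complex multiplication by an order $\mathcal O$ of an
imaginary quadratic field $L$. By Bourdon and Clark \cite{BC}, the index of
$\varphi(G_{KL})$ in $(\mathcal O\otimes\hZ)^\times$ divides
$|\mathcal O^\times|\,[KL:L(j(E))]$. So $[\hZ^\times:\hZ^\times\cap G]\leq6d$.

Suppose now that $E$ has no complex multiplication. Let $G(m)$ be the kernel of
reduction modulo $m$ in $G$. We view $\prod_{p\in P}\SL_2(\Q_p)$ as a subgroup of
$\SL_2(\Af)$. By Lemma \ref{lem:other}, the projection $A_0$ of
$G(m)\cap\SL_2(\hZ)$ to this subgroup is contained in $G$.

The group $G(m)\cap\SL_2(\hZ)$ has index at most $2dm^4$ in $\tG\cap\SL_2(\Af)$. The
latter group is therefore compact, and its projection contains $A_P$. So
$[A_P:A_P\cap A_0]\leq2dm^4$. By Proposition \ref{prop:two}, $A'_P$ meets at most
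$c_2=2^{2d(2d+1)+1}dm^4$ cosets $Gy$.

For $g\in G(m)$ we have $g^\flat\in\Lambda A'_P$, and hence
\[ (\det g)^{-1}=g^{-2}g^\flat\in G\,A'_P . \]
The group of homotheties $\det G(m)$ therefore meets at most $c_2$ cosets of $G$.
Its index in $\hZ^\times$ is at most $dm^4$. We conclude that
\[ [\hZ^\times:\hZ^\times\cap G]\leq c_2\,d\,m^4, \]
and this bound depends only on $d$.\qed

\end{document}
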